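# Polish ring topologies on semisimple Fréchet algebras and on rings of holomorphic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caruvana and Kallman proved that the ring of holomorphic functions on an open subset of $\mathbb C$ has a unique Polish ring topology. We determine exactly which semisimple Fréchet algebras, commutative or not, have this property. They are the separable ones with no nonzero finite-dimensional ideal. The proof shows that the discontinuity of a ring epimorphism onto a semisimple Fréchet algebra is confined to a direct factor which is a product of matrix algebras. We also settle the uniqueness question for $\mathcal O(X)$ when $X$ is any reduced complex space or any Stein space. On a connected complex manifold, we show that addition and multiplication by one nonconstant function already determine the topology.

## 1. Introduction

### Conventions

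Rings and algebras are associative, but need not be commutative or unital. Ring homomorphisms are not assumed to be linear.

A *complete group* is a completely metrizable abelian topological group. A *complete ring* is a ring whose additive group is a complete group and whose multiplication is separately continuous. Every Polish ring is a complete ring. A Polish ring $A$ is *algebraically determined* if every ring isomorphism from a Polish ring onto $A$ is a homeomorphism. Equivalently, $A$ has only one Polish ring topology.

A *Fréchet algebra* is a complete Hausdorff complex algebra whose topology is given by a sequence of submultiplicative seminorms. It is *semisimple* if its Jacobson radical is zero. Ideals of algebras are linear subspaces, and are two-sided unless stated otherwise. An *additive derivation* is an additive map $D$ with $D(ab)=aD(b)+D(a)b$.

Complex spaces are Hausdorff and second countable. They need not be reduced or finite-dimensional.

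### Previous results

Caruvana and Kallman [CK] proved that $\mathcal O(\Omega)$ is algebraically determined for every nonempty open $\Omega\subseteq\mathbb C$. They also proved that $H^\infty(\mathbb D)$ has no Polish ring topology. Their proof of the first result uses principal maximal ideals and the Weierstrass theorem in one variable. I know of no later extension of it.

More is known when the domain of the map is already a complex topological algebra.

- Johnson [J] proved that a semisimple Banach algebra has a unique complete algebra norm up to equivalence. Johnson and Sinclair [JS] proved that its linear derivations are continuous, and that its additive derivations are continuous off a finite-dimensional summand.
- Kaplansky [Ka] proved that a ring isomorphism between semisimple Banach algebras is real-linear off a finite-dimensional summand.
- Carpenter [C1, C2] proved uniqueness of the Fréchet algebra topology, and continuity of linear derivations, for *commutative* semisimple Fréchet algebras. He also proved that linear epimorphisms from Fréchet algebras onto such an algebra are continuous if its spectrum has no isolated points.
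- Fragoulopoulou [F] proved uniqueness for several noncommutative classes, including semisimple Fréchet $Q$-algebras.
- Becker and Zame [BZ] studied continuity of homomorphisms from topological algebras into analytic rings. Burckel and Saeki [BS] described the additive maps between rings of holomorphic functions that intertwine multiplication by the coordinate with another multiplication.

Patel's preprints [P1, P2] announce solutions of Michael's problem. In [P2, Theorem 4.1] he also announces a criterion for uniqueness of the Fréchet algebra topology and for continuity of linear epimorphisms and derivations in the noncommutative case. These statements concern linear maps, and we do not use them.

### New results

**Theorem 1.** *For a semisimple Fréchet algebra $A$ the following are equivalent.*

1. *$A$ has no nonzero finite-dimensional ideal.*
2. *Every surjective ring homomorphism from a complete ring onto $A$ is continuous.*
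3. *Every ring automorphism of $A$ is continuous.*
4. *Every additive derivation of $A$ is continuous.*

*The number of Polish ring topologies on the abstract ring $A$ is*

- *$0$ if $A$ is not separable;*
- *$1$ if $A$ is separable and these conditions hold;*
- *$2^{\mathfrak c}$ if $A$ is separable and these conditions fail.*

The two results of [CK] quoted above are the cases $A=\mathcal O(\Omega)$ and $A=H^\infty(\mathbb D)$. The theorem also applies to all $C^*$-algebras, all group algebras $L^1(G)$, and all algebras $C^\infty(M,\mathbb C)$. It follows from a structure theorem.

**Theorem 2.** *Let $A$ be a semisimple Fréchet algebra. Let $\varphi$ be either a surjective ring homomorphism from a complete ring onto $A$, or an additive derivation of $A$. Then there is a countable, possibly finite or empty, family $(z_i)_{i\in I}$ of pairwise orthogonal central idempotents of $A$ with the following properties.*

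1. *Each $z_iA$ is isomorphic to a matrix algebra $M_{n_i}(\mathbb C)$. The sum $z=\sum_i z_i$ converges, and $zA\cong\prod_i z_iA$ as topological algebras.*
2. *The map $x\mapsto\varphi(x)-z\varphi(x)$ is continuous.*
3. *Each map $x\mapsto z_i\varphi(x)$ is discontinuous.*

For holomorphic functions we can also allow nilpotents. A point $x$ of a complex space $X$ has *depth zero* if the maximal ideal $\mathfrak m_x$ annihilates a nonzero element of $\mathcal O_{X,x}$. These are the isolated points and the embedded points of $X$.

**Theorem 3.** *Let $X$ be a complex space.*

1. *If $X$ is reduced, then $\mathcal O(X)$ is algebraically determined if and only if every connected component of $X$ carries a nonconstant holomorphic function.*
2. *If $\mathcal O(X)$ separates the points of $X$, for instance if $X$ is Stein, then $\mathcal O(X)$ is algebraically determined if and only if $X$ has no point of depth zero.*

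The next theorem dispenses with injectivity, surjectivity and almost all of the multiplication. It strengthens [CK] even for the unit disc.

**Theorem 4.** *Let $X$ be a reduced complex space. Let $h\in\mathcal O(X)$ be nonconstant on every nonempty open set. (On a connected manifold, any nonconstant $h$ will do.)*

1. *Let $T$ be a continuous endomorphism of a complete group $G$. Every additive map $\varphi:G\to\mathcal O(X)$ satisfying $\varphi(Tg)=h\varphi(g)$ for all $g\in G$ is continuous.*
2. *Every ring homomorphism from a complete ring into $\mathcal O(X)$ whose range contains $h$ is continuous.*
3. *An additive subgroup $H\subseteq\mathcal O(X)$ with $hH\subseteq H$ has at most one Polish group topology in which multiplication by $h$ is continuous.*

To my knowledge, Theorems 1–4 are new. Theorem 2 also gives a common extension of the uniqueness theorems of Johnson and Carpenter.

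**Corollary 5.** *A semisimple Fréchet algebra has exactly one completely metrizable vector space topology in which multiplication is separately continuous. All its linear derivations are continuous.*

For Fréchet algebra topologies and for derivations, this corollary overlaps with what is announced in [P2]. Our proof does not depend on Michael's problem, and the competing topology need not be locally convex.

### Method and standard facts

A gliding hump argument shows that every element of the separating ideal of $\varphi$ has finite spectrum in each Banach algebra of the projective system defining $A$. These Banach algebras need not be semisimple, and $A$ need not map onto them, so the Banach theory cannot simply be applied to them. Instead, we construct minimal idempotents in $A$ itself, stabilizing one seminorm at a time.

We use two standard facts throughout.

- A continuous bijective homomorphism between Polish groups is a homeomorphism [BK, Theorem 1.2.6].
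- The field $\mathbb C$ has $2^{\mathfrak c}$ automorphisms, of which exactly two are continuous. It also has nonzero additive derivations. These vanish on $\mathbb Q(i)$ and are therefore discontinuous.

## 2. Two lemmas on additive maps

A complete group $G$ has a complete translation-invariant metric $d$ [Kl]. Write $\|x\|=d(x,0)$. Then $\sum x_n$ converges whenever $\sum\|x_n\|<\infty$.

Let $\psi$ be an additive map from $G$ to a vector space with a seminorm $p$. Since $p(\psi x)=p(\psi(nx))/n$, we have:

$$
\text{if } p\circ\psi \text{ is bounded near } 0, \text{ then } p(\psi x)\to0 \text{ as } x\to0. \tag{2.1}
$$

In particular, a discontinuous additive map $G\to\mathbb C$ is unbounded on every neighbourhood of $0$.

The first lemma is a version for groups of the classical gliding hump, or stability, lemma [JS, JeS, T]. An empty product of endomorphisms is the identity.

**Lemma 6.** *Let $T_1,T_2,\dots$ be continuous endomorphisms of a complete group $G$. Let $\ell_1,\ell_2,\dots:G\to\mathbb C$ be additive maps with $\sup_n|\ell_n(x)|<\infty$ for each $x$. If $\ell_nT_1\cdots T_n$ is continuous for every $n$, then $\ell_nT_1\cdots T_{n-1}$ is continuous for some $n$.*

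*Proof.* Put $P_n=T_1\cdots T_n$, and suppose that every $\ell_nP_{n-1}$ is discontinuous. Let $\delta_0=1$. For $n\ge1$ choose $\delta_n>0$ such that $|\ell_nP_ny|\le1$ whenever $\|y\|\le\delta_n$.

Since $\ell_nP_{n-1}$ is unbounded near $0$, we can choose $x_1,x_2,\dots$ recursively so that

$$
\|T_{j+1}\cdots T_{n-1}x_n\|\le2^{-n}\delta_j\quad(0\le j<n),
\qquad
\Big|\ell_n\Big(\sum_{m=1}^nP_{m-1}x_m\Big)\Big|\ge n+1 .
$$

The series $y_j=\sum_{n>j}T_{j+1}\cdots T_{n-1}x_n$ converges, and $\|y_j\|\le\delta_j$. For every $n$,

$$
y_0=\sum_{m=1}^nP_{m-1}x_m+P_ny_n .
$$

Hence $|\ell_n(y_0)|\ge n$ for all $n$, a contradiction. ∎

For an additive map $\psi$ from $G$ to a Fréchet space $E$, define the *separating group*

$$
\mathfrak S(\psi)=\{s\in E:\ \text{there are } x_n\to0 \text{ in } G \text{ with } \psi(x_n)\to s\}.
$$

We need a closed graph theorem that assumes neither scalars on $G$ nor separability. The first half of its proof adapts a device of Dudley [D]. The second half is Banach's usual argument.

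**Lemma 7.** *Let $\psi:G\to E$ be an additive map from a complete group to a Fréchet space. Let $P:E\to E$ be a continuous linear map vanishing on $\mathfrak S(\psi)$. Then $P\psi$ is continuous. In particular, $\psi$ is continuous if $\mathfrak S(\psi)=\{0\}$.*

*Proof.* We first claim that, for each continuous seminorm $p$ on $E$, the closure $C$ of $\{x:p(\psi x)\le1\}$ is a neighbourhood of $0$.

Suppose not. Then the open set $W=G\setminus C$ has points arbitrarily near $0$. Choose recursively $x_n\in W$, then $\delta_n>0$ and an integer $k_n$, such that

- $\|k_j\cdots k_{n-1}x_n\|\le2^{-n}\delta_j$ for $1\le j<n$;
- the closed ball of radius $\delta_n$ about $x_n$ lies in $W$;
- $k_n\ge\max\{2,\,4p(\psi x_n)\}$.

Put $y_j=x_j+\sum_{n>j}k_j\cdots k_{n-1}x_n$. Then $y_j\in W$ and $y_j=x_j+k_jy_{j+1}$. Therefore

$$
p(\psi y_{j+1})\le\tfrac12\,p(\psi y_j)+\tfrac14 .
$$

So $p(\psi y_j)\le1$ for large $j$, which contradicts $y_j\in W$. This proves the claim.

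Now let $q$ be a continuous seminorm on $E$. Choose seminorms $p_1\le p_2\le\cdots$ defining the topology of $E$, with $p_1=q\circ P$. Let $D_n=\{x:p_n(\psi x)\le2^{-n}\}$. By the claim there are positive numbers $\varepsilon_n\to0$ with $\{x:\|x\|<\varepsilon_n\}\subseteq\overline{D_n}$.

Let $\|x\|<\varepsilon_1$. Choose $u_n\in D_n$ recursively so that $r_n=x-u_1-\dots-u_n$ satisfies $\|r_n\|<\varepsilon_{n+1}$. The series $w=\sum\psi(u_n)$ converges, and $p_1(w)\le1$. Since $r_n\to0$ and $\psi(r_n)\to\psi(x)-w$, we have $\psi(x)-w\in\mathfrak S(\psi)$. Hence $q(P\psi x)=q(Pw)\le1$. Now apply (2.1). ∎

## 3. Ideals with finite spectra at every level

Let $A$ be a Fréchet algebra with defining submultiplicative seminorms $p_1\le p_2\le\cdots$. Adjoin a new identity to form $A^\#=A\oplus\mathbb C1$, and set $p_k(a+\lambda1)=p_k(a)+|\lambda|$. Let $B_k$ be the unital Banach algebra obtained by completing $A^\#/\ker p_k$, and let $\pi_k:A^\#\to B_k$ be the natural map.

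The Arens–Michael theorem [M, §5] says that $A^\#=\varprojlim B_k$, and that $a$ is invertible in $A^\#$ if and only if every $\pi_ka$ is invertible. Write $\sigma(a)$ for the spectrum of $a$ in $A^\#$, and $\sigma_k(a)$ for the spectrum of $\pi_ka$ in $B_k$. Then

$$
\sigma_1(a)\subseteq\sigma_2(a)\subseteq\cdots,\qquad \sigma(a)=\bigcup_k\sigma_k(a).
$$

The Jacobson radical contains every left ideal consisting of quasi-invertible elements. So a semisimple $A$ has the following property.

> **(S)** A left ideal of $A$ all of whose elements have spectrum $\{0\}$ is zero.

**Proposition 8.** *Let $A$ be a semisimple Fréchet algebra. Let $J$ be a closed ideal such that $\sigma_k(a)$ is finite for all $a\in J$ and all $k$. Then there is a countable family of pairwise orthogonal central idempotents $z_i$ of $A$ which satisfies Theorem 2(1), and for which $J=zA$.*

*Proof.* For idempotents, write $f\le e$ if $fe=ef=f$.

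**Step 1.** *If $a\in J$ and $0\ne\lambda\in\sigma(a)$, then the closed subalgebra of $A$ generated by $a$ contains a nonzero idempotent $f$ with $\sigma(af-\lambda f)=\{0\}$.*

Let $f_k\in B_k$ be the Riesz idempotent of $\pi_ka$ at $\lambda$. It is obtained by applying to $\pi_ka$ the function equal to $1$ near $\lambda$ and to $0$ near the other points of the finite set $\sigma_k(a)\cup\{0\}$. It is nonzero exactly when $\lambda\in\sigma_k(a)$.

The connecting maps $B_{k+1}\to B_k$ respect the holomorphic functional calculus. So $(f_k)$ defines a nonzero idempotent $f\in A^\#$. By Runge's theorem, each $f_k$ is a limit of polynomials in $\pi_ka$ without constant term. Since the seminorms increase, $f$ lies in the closed subalgebra generated by $a$. The spectral mapping theorem gives $\sigma_k(af-\lambda f)=\{0\}$ for every $k$.

**Step 2.** *For fixed $k$, there is no infinite sequence of pairwise orthogonal idempotents $f_n\in J$ with $\pi_kf_n\ne0$ for all $n$.*

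Given such a sequence, choose distinct $t_n>0$ with $t_np_n(f_n)\le2^{-n}$. Then $a=\sum t_nf_n$ converges in $J$, and $(a-t_n)f_n=0$. So every $t_n$ lies in $\sigma_k(a)$, contrary to the hypothesis.

In Steps 3–5, let $K\subseteq J$ be any nonzero closed ideal of $A$.

**Step 3.** *$K$ contains a nonzero idempotent $e$ such that the only idempotents $f\le e$ are $0$ and $e$.*

By (S) and Step 1, $K$ contains a nonzero idempotent $e_0$. Fix $r$ with $\pi_re_0\ne0$. Let $\mathcal E$ be the set of idempotents $f\in K$ with $\pi_rf\neq0$. Call $g\in\mathcal E$ *$k$-stable* if $\pi_kf=\pi_kg$ for every $f\in\mathcal E$ with $f\le g$.

Below each element of $\mathcal E$ there is a $k$-stable element. Otherwise there would be a sequence $g_1\ge g_2\ge\cdots$ in $\mathcal E$ with $\pi_kg_n\ne\pi_kg_{n+1}$ for all $n$. The differences $g_n-g_{n+1}$ would then contradict Step 2.

Choose $e_0\ge e_1\ge e_2\ge\cdots$ in $\mathcal E$ such that $e_k$ is $k$-stable for each $k\geq1$. Then $\pi_ke_j=\pi_ke_k$ for $j\ge k$. So $(e_j)$ converges to an idempotent $e\in K$, with $\pi_ke=\pi_ke_k$ and $e\le e_k$ for all $k\ge1$. In particular, $\pi_re\ne0$.

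Let $f\le e$ be an idempotent. At least one of $f$ and $e-f$ belongs to $\mathcal E$. Call it $g$. Since $g\le e_k$, we have $\pi_kg=\pi_ke_k=\pi_ke$ for every $k$. Thus $g=e$, so $f=e$ or $f=0$.

**Step 4.** *$eAe=\mathbb Ce$.*

The algebra $eAe=eA^\#e$ is closed, lies in $J$, and has identity $e$. Put

$$
Q=\{q\in eAe:\sigma(q)=\{0\}\}.
$$

Let $a\in eAe\setminus Q$, and choose $0\ne\lambda\in\sigma(a)$. The idempotent given by Step 1 lies in $eAe$, so it equals $e$ by Step 3. Hence $q=a-\lambda e\in Q$. The element $\lambda1+q$ is invertible in $A^\#$ and commutes with $e$, so $a=e(\lambda1+q)$ is invertible in $eAe$. We have shown that $eAe=\mathbb Ce+Q$, and that every element of $eAe\setminus Q$ is invertible in $eAe$.

Now let $q\in Q$. It has no left inverse in $eAe$. Indeed, $bq=e$ would imply $b^nq^n=e$, and the spectral radius formula would give

$$
0<p_r(e)\le p_r(b)^n\,p_r(q^n)\longrightarrow0 .
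$$

So for each $b\in eAe$ the product $bq$ is not invertible in $eAe$, and therefore lies in $Q$.

For $x\in A^\#$, the elements $xq=(xq)e$ and $e(xq)=(exe)q$ have the same nonzero spectrum. Thus $\sigma(xq)=\{0\}$. By (S), the left ideal $A^\#q$ is zero. So $Q=\{0\}$.

**Step 5.** *$K$ contains a nonzero central idempotent $w$ of $A$ such that $wA$ is a full matrix algebra.*

By Step 4, the formula $uv=\langle u,v\rangle e$ defines a bilinear form on $eA\times Ae$. This form is nondegenerate. If $u\in eA$ and $uAe=0$, then $uA^\#u=uA^\#eu=0$. So the left ideal $A^\#u$ has square zero, and $u=0$ by (S). Similarly, if $v\in Ae$ and $eAv=0$, then $vA^\#v=0$ and $v=0$.

Suppose that $eA$ is infinite-dimensional. Then there are sequences $u_n\in eA$ and $v_n\in Ae$ with $\langle u_m,v_n\rangle=\delta_{mn}$. To construct the next pair from the first $n$, choose $u_{n+1}\ne0$ annihilating $v_1,\dots,v_n$. Then choose $v$ with $\langle u_{n+1},v\rangle=1$, and put $v_{n+1}=v-\sum_{j\le n}\langle u_j,v\rangle v_j$.

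The elements $f_n=v_nu_n$ are pairwise orthogonal idempotents in $K$. Since $u_nf_nv_n=e$, we have $\pi_rf_n\neq0$ for all $n$. This contradicts Step 2.

So $eA$ and $Ae$ have the same finite dimension $n\ge1$. Take dual bases $(u_j)$ and $(v_j)$. The products $v_iu_j$ are nonzero matrix units. They span an ideal $M\subseteq K$ of $A$, namely the span of $AeA$, and $M\cong M_n(\mathbb C)$. Let $w$ be the identity of $M$. For $a\in A$ we have $wa=waw=aw$. So $w$ is central and $M=wA$.

**Step 6.** *Conclusion.*

Let $(z_i)_{i\in I}$ list all the nonzero central idempotents of $A$ that lie in $J$ and for which $z_iA$ is a full matrix algebra. They are pairwise orthogonal, because matrix algebras are simple.

By Step 2, each $p_k$ vanishes on $z_iA$ for all but finitely many $i$. Hence $I$ is countable. For the same reason, $\sum_i a_i$ converges for every $(a_i)\in\prod_iz_iA$, and the sum depends continuously on $(a_i)$. In particular, $z=\sum_iz_i$ is a central idempotent of $A$ lying in $J$. Summation is a topological isomorphism $\prod_iz_iA\to zA$, with inverse $a\mapsto(z_ia)$.

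Finally, $K=\{a\in J:za=0\}$ is a closed ideal of $A$ that contains no $z_i$. By Step 5 it is zero. So $J=zA$. ∎

## 4. Proofs of Theorems 1 and 2 and Corollary 5

### Proof of Theorem 2

Let $G$ be the additive group of the domain of $\varphi$. For each $a\in A$ there are continuous endomorphisms $L_a,L'_a$ of $G$ such that the additive maps

$$
x\mapsto\varphi(L_ax)-a\varphi(x),\qquad x\mapsto\varphi(L'_ax)-\varphi(x)a \tag{4.1}
$$

are continuous. For an epimorphism, take left and right multiplication by a preimage of $a$. Both maps in (4.1) are then zero. For a derivation, take left and right multiplication by $a$. The maps are then $x\mapsto\varphi(a)x$ and $x\mapsto x\varphi(a)$.

By (4.1), $\mathfrak S(\varphi)$ is stable under left and right multiplication by $A$. So its closed complex linear span $J$ is a closed ideal.

**Claim.** *$\sigma_k(a)$ is finite for every $a\in J$ and every $k$.*

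Suppose that $\sigma_k(a)$ is infinite, and put $b=\pi_ka$. An infinite compact subset of the plane has infinite boundary. So we can choose distinct nonzero points $\lambda_1,\lambda_2,\dots$ in the boundary of $\sigma_k(a)$.

The element $b-\lambda_n$ is not invertible in $B_k$, but it is a limit of invertible elements $u_j$. It follows that it has no right inverse. Indeed, if $(b-\lambda_n)v=1$, then $u_jv\to1$, so $v$ is invertible, and hence so is $b-\lambda_n$.

The right ideal $(b-\lambda_n)B_k$ is therefore proper, and so it is at distance $1$ from the identity. By the Hahn–Banach theorem there is a linear functional $f_n$ of norm one on $B_k$ with

$$
f_n(1)=1,\qquad f_n(by)=\lambda_nf_n(y)\quad(y\in B_k).
$$

Put $\ell_n=f_n\pi_k\varphi$. Then $|\ell_n(x)|\le p_k(\varphi x)$ for all $n$ and $x$. Each $\ell_n$ is discontinuous. Otherwise $f_n\pi_k$ would vanish on $\mathfrak S(\varphi)$, and hence on $J$, whereas $f_n(\pi_ka)=\lambda_n\ne0$.

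Let $T_m=L_{a^2-\lambda_ma}$. By (4.1), the map $\ell_nT_m-\lambda_n(\lambda_n-\lambda_m)\ell_n$ is continuous. By induction on $m$, so is

$$
\ell_nT_1\cdots T_m-c_{n,m}\,\ell_n,\qquad\text{where } c_{n,m}=\prod_{j=1}^m\lambda_n(\lambda_n-\lambda_j).
$$

We have $c_{n,n}=0$ and $c_{n,n-1}\ne0$. So for every $n$, the map $\ell_nT_1\cdots T_n$ is continuous and the map $\ell_nT_1\cdots T_{n-1}$ is not. This contradicts Lemma 6 and proves the claim.

Proposition 8 now gives (1), with $J=zA$. The map $a\mapsto a-za$ vanishes on $\mathfrak S(\varphi)$, so Lemma 7 gives (2). If $z_i\varphi$ were continuous, then $z_i$ would annihilate $\mathfrak S(\varphi)$, and hence $J$. This is impossible because $z_i$ is a nonzero idempotent in $J$. So (3) holds. ∎

### Proof of Theorem 1

If (1) holds, then the index set in Theorem 2 is always empty. This gives (2) and (4). Clearly (2) implies (3).

Suppose that (1) fails. A nonzero finite-dimensional ideal of $A$ is semisimple, so by Wedderburn's theorem it is a finite product of matrix algebras. Its identity is central in $A$, as in Step 5 above. Therefore

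$$
A\cong M_n(\mathbb C)\times A' \tag{4.2}
$$

as topological algebras, for some $n\ge1$ and some closed ideal $A'$.

For a field automorphism $\alpha$ of $\mathbb C$, let $\theta_\alpha$ act entrywise by $\alpha$ on the first factor and as the identity on $A'$. This is a ring automorphism of $A$, and it is continuous only if $\alpha$ is. So (3) fails. Next, apply a nonzero derivation of $\mathbb C$ entrywise on the first factor, and take the zero map on $A'$. This is a discontinuous additive derivation, so (4) fails. The four conditions are thus equivalent.

Now let $\tau$ be a Polish ring topology on $A$, and apply Theorem 2 to the identity map $(A,\tau)\to A$. The ideal $(1-z)A$ is a continuous image of a separable space, and $zA$ is a countable product of matrix algebras. Hence $A$ is separable. If (1) holds, the identity map is a continuous bijective homomorphism of Polish groups, so $\tau$ is the given topology. Since the given topology is Polish when $A$ is separable, this proves the first two counts.

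Finally, suppose that $A$ is separable and that (1) fails. Pulling back the given topology by $\theta_\alpha$ yields a Polish ring topology. Two automorphisms $\alpha,\beta$ yield the same topology only if $\alpha\beta^{-1}$ is continuous. So there are at least $2^{\mathfrak c}$ Polish ring topologies. There are no more, since a set of cardinality $\mathfrak c$ carries at most $2^{\mathfrak c}$ metrics. ∎

### Proof of Corollary 5

Let $\tau$ be a topology as in the statement, and apply Theorem 2 to the identity map $\varphi:(A,\tau)\to A$. Multiplication by $z_i$ is $\tau$-continuous, and the finite-dimensional space $z_iA$ has only one Hausdorff vector space topology. So each $z_i\varphi$ is continuous. By Theorem 2(3), $I$ is empty, and hence $\varphi$ is continuous. It is a homeomorphism by the open mapping theorem for completely metrizable topological vector spaces.

If $D$ is a linear derivation, then $z_iD(x)=D(z_ix)-D(z_i)x$. This is continuous in $x$, because $D$ is continuous on the finite-dimensional space $z_iA$. Again $I$ is empty, so $D$ is continuous. ∎

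## 5. Holomorphic functions

We recall the canonical topology of $\mathcal O(X)$ [GR1, Chapter V, §6]. The space $X$ is covered by countably many open sets $U$, each isomorphic to a closed complex subspace of a polydisc $\Delta$. Each $\mathcal O(U)$ is the quotient of $\mathcal O(\Delta)$ by a closed ideal, and $\mathcal O(X)$ is a closed subalgebra of $\prod_U\mathcal O(U)$. Thus $\mathcal O(X)$ is a separable Fréchet algebra. If $X$ is reduced, this is the compact-open topology, and $\mathcal O(X)$ is semisimple because point evaluations separate its elements.

For $f\in\mathcal O(X)$, write $f_x$ for its germ at $x$ and $f(x)\in\mathbb C$ for its value. We need the following uniform estimate.

> **(E)** Each $y\in X$ has a neighbourhood $V$ for which there is a continuous seminorm $p$ on $\mathcal O(X)$ with the following property. If $x\in V$, $N\ge1$, and $\mu$ is a linear functional on $\mathcal O(X)$ that factors through $\mathcal O_{X,x}/\mathfrak m_x^N$, then $|\mu|\le Cp$ for some constant $C$ depending on $\mu$.

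To prove (E), take $y\in U\subseteq\Delta$ as above, and a relatively compact open neighbourhood $\Delta'$ of $y$ in $\Delta$. Put $V=U\cap\Delta'$ and

$$
p(f)=\inf\Big\{\sup_{\Delta'}|F|:\ F\in\mathcal O(\Delta),\ F|_U=f|_U\Big\}.
$$

For any such extension $F$, the number $\mu(f)$ is a fixed linear combination of the derivatives of $F$ at $x$ of order less than $N$. Cauchy's estimates give (E).

We also use the following standard facts [GR2]. The support $\operatorname{supp}s=\{x:s_x\ne0\}$ of a section $s$ is an analytic set, namely the zero set of the coherent annihilator ideal of $s$. The irreducible components of an analytic set form a locally finite, hence countable, family. The regular points of each component form a connected manifold that is dense in that component.

**Proposition 9.** *Let $X$ be any complex space, let $h\in\mathcal O(X)$, and let $T$ be a continuous endomorphism of a complete group $G$. Let $\varphi:G\to\mathcal O(X)$ be additive, with $\varphi(Tg)=h\varphi(g)$ for all $g$. If $s\in\mathfrak S(\varphi)$, then $x\mapsto h(x)$ is constant on each irreducible component of $\operatorname{supp}s$.*

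*Proof.* Suppose that $h$ is nonconstant on a component $Y$. Let $y$ be a regular point of $Y$, and take $V$ and $p$ from (E). By the identity theorem and the open mapping theorem, $h(V\cap Y)$ has nonempty interior. So we can choose points $x_n\in V\cap Y$ such that the values $\lambda_n=h(x_n)$ lie in $\mathbb Q(i)$ and have distinct real parts.

Since $s_{x_n}\ne0$, Krull's intersection theorem gives $N_n\geq1$ with $s_{x_n}\notin\mathfrak m_{x_n}^{N_n}$. Let

$$
j_n:\mathcal O(X)\to\mathcal O_{X,x_n}/\mathfrak m_{x_n}^{N_n}
$$

be the natural map. Choose a positive integer $c_n$ such that the polynomial

$$
q_n(t)=c_n\big((t-\lambda_n)(t-\overline{\lambda_n})\big)^{N_n}
$$

has integer coefficients. Then $T_n=q_n(T)$ is a continuous endomorphism of $G$. Putting $h_n=q_n(h)$, we have $\varphi(T_ng)=h_n\varphi(g)$.

By construction $j_n(h_n)=0$. For $m\ne n$ the element $j_n(h_m)$ is a unit, because $q_m(\lambda_n)\neq0$. Hence $j_n(h_1\cdots h_{n-1}s)\ne0$. Choose a linear functional $\mu_n$ factoring through $j_n$ with $\mu_n(h_1\cdots h_{n-1}s)\ne0$. By (E) we may rescale it so that $|\mu_n|\le p$.

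The maps $\ell_n=\mu_n\varphi$ are pointwise bounded, and $\ell_nT_1\cdots T_n=0$. Take $g_k\to0$ with $\varphi(g_k)\to s$. For each $n$,

$$
\ell_nT_1\cdots T_{n-1}(g_k)\longrightarrow\mu_n(h_1\cdots h_{n-1}s)\ne0\qquad(k\to\infty).
$$

So every $\ell_nT_1\cdots T_{n-1}$ is discontinuous. This contradicts Lemma 6. ∎

### Proof of Theorem 4

(1) Suppose that $0\ne s\in\mathfrak S(\varphi)$. Since $X$ is reduced, $\operatorname{supp}s$ contains a nonempty connected open set $W$. By Proposition 9, the connected set $h(W)$ is countable, so it is a single point. This contradicts the hypothesis on $h$. Thus $\mathfrak S(\varphi)=\{0\}$, and $\varphi$ is continuous by Lemma 7.

(2) Apply (1), taking $T$ to be left multiplication by a preimage of $h$.

(3) Let $\tau_1,\tau_2$ be two such topologies. By (1), both inclusions $(H,\tau_j)\to\mathcal O(X)$ are continuous. So the diagonal is a closed subgroup of $(H,\tau_1)\times(H,\tau_2)$, and is therefore a Polish group. Its two projections are continuous bijective homomorphisms, hence homeomorphisms. Thus $\tau_1=\tau_2$. ∎

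### Proof of Theorem 3

(1) By Theorem 1 and (4.2), the commutative algebra $\mathcal O(X)$ fails to be algebraically determined exactly when it has a nonzero idempotent $w$ with $w\mathcal O(X)=\mathbb Cw$. Such idempotents are the indicator functions of the nonempty open and closed sets $Y$ with $\mathcal O(Y)=\mathbb C$. These sets are precisely the connected components that carry only constant holomorphic functions.

(2) Suppose first that $X$ has no point of depth zero. Let $\varphi:R\to\mathcal O(X)$ be a surjective ring homomorphism from a complete ring, and suppose that $0\ne s\in\mathfrak S(\varphi)$.

By surjectivity, Proposition 9 applies to every $h\in\mathcal O(X)$. Since these functions separate points, each irreducible component of $\operatorname{supp}s$ is a point. So $\operatorname{supp}s$ is discrete. Let $x\in\operatorname{supp}s$. Rückert's Nullstellensatz, applied to the annihilator of $s_x$, gives $\mathfrak m_x^Ns_x=0$ for some $N\ge1$. For the least such $N$, the ideal $\mathfrak m_x^{N-1}s_x$ is nonzero and is annihilated by $\mathfrak m_x$. So $x$ has depth zero, a contradiction.

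Hence $\varphi$ is continuous by Lemma 7. If $R$ is Polish and $\varphi$ is bijective, then $\varphi$ is a homeomorphism.

Conversely, suppose that $\mathfrak m_x$ annihilates a nonzero germ at $x$. Near $x$, a representative of this germ is annihilated by the coordinate functions of a local embedding centred at $x$. At each nearby point other than $x$, one of these functions is a unit. So the representative is supported at $x$, and it extends by zero to a section $s\ne0$ on $X$. This section satisfies

$$
fs=f(x)\,s\qquad(f\in\mathcal O(X)).
$$

If $s(x)\ne0$, then $w=s/s(x)$ is an idempotent with $w\mathcal O(X)=\mathbb Cw$. A discontinuous automorphism of this direct factor gives a discontinuous ring automorphism of $\mathcal O(X)$.

If $s(x)=0$, then $s^2=0$. Let $\partial$ be a nonzero additive derivation of $\mathbb C$, and put

$$
\theta(f)=f+\partial(f(x))\,s .
$$

Then $\theta$ is additive, and

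$$
\theta(f)\theta(g)=fg+\big(f(x)\,\partial(g(x))+g(x)\,\partial(f(x))\big)s=\theta(fg).
$$

Its inverse is $f\mapsto f-\partial(f(x))s$. So $\theta$ is a ring automorphism, and it is discontinuous on the constants.

In either case $\mathcal O(X)$ is not algebraically determined. ∎

## 6. Sharpness

Let $\alpha$ be a discontinuous automorphism of $\mathbb C$.

- Every countable product of matrix algebras occurs as $zA$ in Theorem 2: apply $\alpha$ entrywise in every factor. So, unlike in Kaplansky's theorem for Banach algebras, the exceptional factor can be infinite-dimensional.
- Semisimplicity cannot be omitted from Theorem 1. The separable Fréchet algebra $\mathbb C[[t]]$ has no nonzero finite-dimensional ideal, but applying $\alpha$ to the coefficients is a discontinuous ring automorphism.
- Surjectivity cannot be omitted from Theorem 1(2), and the condition on the range cannot be omitted from Theorem 4(2). In both cases a counterexample is the map $\mathbb C\to\mathcal O(\mathbb D)$ sending $\lambda$ to the constant function $\alpha(\lambda)$.
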